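# Fixed-angle elastic hadron scattering to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual amplitude with Mandelstam analyticity and a logarithmic trajectory is expanded completely at high energy. It is proved to equal a convergent series of power corrections plus convergent series of Regge terms, in a form that extends from fixed $t$ to fixed angle. The wide-angle series in $1/\ln s$, of which three terms were known, is found to all orders. It diverges at every angle, and its Borel sum is exactly the leading power term.

## 1 Introduction: Wide-angle scattering in QCD and in dual models

At high energy and fixed angle, hadronic amplitudes are expected to fall as a power set by the number of constituents [1]. Perturbative QCD explains this by factorization [2], with modifications due to independent scatterings and their Sudakov suppression [3]. Much less is known about the approach to the limit, where inverse logarithms, inverse powers and the tail of Regge exchange compete. Combining Regge behavior and the counting rules in one amplitude remains an active problem [4].

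The dual amplitude with Mandelstam analyticity (DAMA) [5] has both properties when its trajectory is asymptotically logarithmic. Fiore, Jenkovszky, Magas and Paccanoni [6] replaced the trajectory by its asymptote and obtained three terms of a fixed-angle series in $1/\ln s$. This left open the general term, the convergence of the series, the size of the neglected contributions, and the connection with the Regge region.

We settle these four questions by deriving an exact representation of the amplitude. The results are stated in Section 2, discussed in Section 3 and proved in the Appendices.

## 2 Complete high-energy expansion of the dual amplitude with Mandelstam analyticity

Logarithmic trajectories were used to link the Regge and fixed-angle regions in Ref. [7]. The leading wide-angle behavior of DAMA was studied in Refs. [8], and its off-shell version was treated to leading order in Ref. [9]. As far as we know, Ref. [6] is still the most accurate wide-angle result. Ridkokasha [10] wrote the leading term in the form (5) below and approximated it by a Beta function, setting the factor $e^{\gamma\ln x\ln y}$ to one. The resurgence of the fixed-angle series of string amplitudes, whose trajectories are linear, was recently analyzed in Ref. [11].

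Our method is the expansion by regions [12]. We follow Jantzen's idea of cancelling overlap terms, and supply the bounds that make the expansion of DAMA a convergent identity.

The amplitude of Ref. [6] is $A=C_0(s-u)[D(s,t)-D(u,t)]$, where

$$
D(s,t)=\int_0^1dx\left(\frac xg\right)^{-\alpha(sy)}\left(\frac yg\right)^{-\alpha(tx)},\qquad y=1-x, \tag{1}
$$

$$
\alpha(s)=\alpha_0-\gamma\ln\frac{1+\beta\sqrt{s_0-s}}{1+\beta\sqrt{s_0}},\qquad g>1,\quad \beta,\gamma>0. \tag{2}
$$

We use units $s_0=1$ and put

$$
S=-s,\quad T=-t,\quad a(z)=-\alpha(-z),\quad \nu=\gamma/2,\quad \kappa=\nu\ln g .
$$

In the physical region $S=se^{-i\pi}$, while $D(u,t)$ corresponds to $S=-u>0$. For large $|z|$ and $|\arg z|\le\pi$,

$$
a(z)=\ell(z)+\eta(z^{-1/2}), \tag{3}
$$

$$
\ell(z)=-\alpha_0+\gamma\ln\frac{\beta}{1+\beta}+\nu\ln z,\qquad \eta(w)=\gamma\ln\left(\sqrt{1+w^2}+\frac w\beta\right).
$$

Define polynomials $c_j$ and $\Pi_n$ by

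$$
e^{X\eta(w)}=\sum_jc_j(X)w^j,\qquad (1-y)^Xe^{Yd(y)}=\sum_n\Pi_n(X,Y)y^n, \tag{4}
$$

where $d(y)=a(T(1-y))-a(T)$. Thus $c_0=\Pi_0=1$ and $c_1=\gamma X/\beta$.

Put $P=\ell(S)-\kappa$, $Q=\ell(T)-\kappa$ and $\mathcal N=g^{-\ell(S)-\ell(T)}$. Dropping $\eta$ in (1) gives $\mathcal NF(P,Q)$, with

$$
F(P,Q)=\int_0^1dx\,x^Py^Qe^{\gamma\ln x\ln y}=\sum_{n\ge0}\frac{\gamma^n}{n!}\,\partial_P^n\partial_Q^nB(P+1,Q+1). \tag{5}
$$

The series converges for $\mathrm{Re}\,P,\mathrm{Re}\,Q>-1$, because $-\ln x\le y/\sqrt x$ implies $0\le\ln x\ln y\le1/2$. Expansion at the endpoints continues $F$ meromorphically, with poles at negative integer $P$ or $Q$.

This one function generates all the *hard terms*,

$$
H_{jk}=\frac{\mathcal N}{S^{j/2}T^{k/2}}\;c_j(\partial_P-\ln g)\,c_k(\partial_Q-\ln g)\,F\!\left(P-\frac k2,\,Q-\frac j2\right). \tag{6}
$$

When $T$ is not large we use instead

$$
H_j=S^{-j/2}\ \mathrm{fp}\!\int_0^1dy\,y^{-j/2}c_j\!\left(\ln\frac xg\right)\left(\frac xg\right)^{\ell(Sy)}\left(\frac yg\right)^{a(Tx)}. \tag{7}
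$$

The *Regge terms* are

$$
R_n(S,T)=g^{\alpha(t)}S^{\alpha(t)-1-n}\ \mathrm{fp}\!\int_0^\infty dz\,z^{n-\alpha(t)}g^{-a(z)}\,\Pi_n\!\left(a(z),\ln\frac z{gS}\right). \tag{8}
$$

Here fp is Hadamard's finite part, equivalent to analytic continuation in the endpoint exponents. Each $R_n$ is $S^{\alpha(t)-1-n}$ times a polynomial of degree at most $n$ in $\ln S$. The first two are the known Regge terms of DAMA [5, 10].

**Theorem 1 (exact representation).** *Fix $0<\varepsilon\le1/8$. There is a number $z_0$, depending only on $\varepsilon$ and the parameters of the model, with the following properties.*

*(a) Let $|S|,|T|>z_0$ and $|\arg S|,|\arg T|\le\pi$. If $P$ and $Q$ are at distance at least $\varepsilon$ from $\frac12\mathbb Z$, then*

$$
D(s,t)=\sum_{j,k\ge0}H_{jk}+\sum_{n\ge0}R_n(S,T)+\sum_{n\ge0}R_n(T,S). \tag{9}
$$

*(b) Let $|S|>z_0$ and $|\arg S|\le\pi$, and let $T\ge0$ be arbitrary with $\alpha(t)<1-3\varepsilon$. If $a(T)-\kappa$ is at distance at least $\varepsilon$ from $\frac12\mathbb Z$, then*

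$$
D(s,t)=\sum_{j\ge0}H_j+\sum_{n\ge0}R_n(S,T). \tag{10}
$$

*All the series converge absolutely.*

Near $\frac12\mathbb Z$ individual terms have poles, which cancel in the sum. There (9) and (10) hold after the averaging described at the end of Appendix A, so no values are lost.

The next result controls truncations and needs no such averaging.

**Theorem 2 (remainders).** *Let $|S|\to\infty$. The following estimates are uniform in the stated ranges and in $|\arg S|\le\pi$.*

*(a) Fix $0<\rho_0\le1$ and $K\ge1$. For $|S|^{\rho_0}\le|T|\le|S|^{1/\rho_0}$ and $|\arg T|\le\pi$,*

$$
D=\sum_{j+k<K}H_{jk}+O\!\left(|H_{00}|\,m^{-K/2}\right),\qquad m=\min(|S|,|T|). \tag{11}
$$

*(b) Put $p=\ell(S)+1$ and $q=1-\kappa-\alpha(t)$. For all $0\le T\le|S|$ with $q\ge\varepsilon$,*

$$
D=g^{\alpha(t)-\ell(S)}\,B(p,q)\,\chi\!\left(\frac q{\mathrm{Re}\,p+q}\right)\left[1+O\!\left(\frac1{\ln|S|}\right)\right], \tag{12}
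$$

*where $\chi(y)=(1-y)^{\nu\ln y}(y/g)^{d(y)}$.*

We now take $s\to+\infty$ with $S/s$ and $T/s$ fixed. As in Ref. [6], put $\lambda=\nu\ln s$, $\tilde a=P-\lambda$ and $\tilde b=Q-\lambda$; the last two do not depend on $s$. Define

$$
\Delta=\tilde a-\tilde b,\qquad \mu=\tfrac12(\tilde a+\tilde b)+1-\gamma\ln2,
$$

$$
G(\tau)=\sqrt{\frac{\tau}{1-e^{-\tau}}}\;\cosh(\Delta\phi)\;e^{-\mu\tau+\gamma(\tau^2/4-\phi^2)},\qquad \cosh\phi=e^{\tau/2}. \tag{13}
$$

**Theorem 3 (the logarithmic series).** *To all orders,*

$$
D\sim(2g)^{\gamma\ln2-\ell(S)-\ell(T)}\sqrt{\frac{\pi}{2\gamma\ln s}}\ \sum_{n\ge0}\frac{h_n}{(\gamma\ln s)^n},\qquad h_n=\frac{(2n-1)!!}{n!}\,G^{(n)}(0). \tag{14}
$$

*For $\mathrm{Re}\,P,\mathrm{Re}\,Q>-1$ the series is Borel summable, and its Borel sum is*

$$
H_{00}=\tfrac12(2g)^{\gamma\ln2-\ell(S)-\ell(T)}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,e^{-\lambda\tau}G(\tau). \tag{15}
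$$

*As $n\to\infty$,*

$$
h_n=\frac{2\,(n-1)!}{\pi^{n+1}}\left[\cos\pi\Delta\,\sin\!\left(2\pi\mu+\frac{n\pi}2\right)+O\!\left(\frac1n\right)\right]. \tag{16}
$$

*The series (14) diverges for all values of the parameters. So does the series for the full amplitude $A$, at every angle $0<\theta<\pi$.*

The coefficients $h_1$ and $h_2$ agree with those of Ref. [6], and $h_3$ is written out in Appendix C.

At fixed angle the ratio $|D(u,t)/D(s,t)|$ tends to $(\cos\frac\theta2)^{-\gamma\ln2g}>1$. The two leading terms of $A$ therefore never cancel, and the relative error in (11) carries over to $A$.

The corrections thus form three levels. The logarithms diverge but can be summed exactly. The powers converge. What remains is exactly the Regge terms, whose factor $S^{\alpha(t)}$ is of size $\exp(-\nu\ln^2s+O(\ln s))$ at fixed angle.

## 3 Comparison with the earlier fit and discussion of the results

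**Power corrections.** Laplace's method at $x=1/2$, applied to $H_{10}$ and $H_{01}$, gives at fixed angle

$$
\frac D{H_{00}}=1-\frac{\sqrt2\,\gamma\ln2g}{\beta}\left(\frac1{\sqrt{-s}}+\frac1{\sqrt{-t}}\right)+O\!\left(\frac1{\sqrt s\,\ln s}\right). \tag{17}
$$

Hence even the Borel sum of the logarithmic series misses a relative correction of order $s^{-1/2}$. Since $G$ is regular on the positive axis, the series has no ambiguity that would signal this correction.

The fit of Ref. [6] uses $\alpha_0=1$, $\gamma=2.84$, $g=2.9$, $\beta=0.05\ \mathrm{GeV}^{-1}$ and $s_0=4m_\pi^2$. At $90^\circ$ the $t$-dependent term in (17) is then about $200\ \mathrm{GeV}/\sqrt s$. Moreover, convergence of (15) requires $Q>-1$, that is,

$$
|t|>\frac{g\,(1+\beta\sqrt{s_0})^2}{\beta^2}\approx1.2\times10^3\ \mathrm{GeV}^2 .
$$

Wide-angle data exist for $\sqrt s\lesssim10$ GeV, far outside this domain. With these parameters the three-term formula is therefore not a controlled approximation to (1) at the measured energies. A fit should use (1) itself or a much larger $\beta$. We have not attempted one.

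**From fixed angle to fixed $t$.** For $|t|=s^\rho$ with $0<\rho\le1$, Eq. (12) and Stirling's formula give

$$
|D|=s^{-N(\rho)+o(1)},\qquad N(\rho)=\frac\gamma2\Big[(1+\rho)\ln\big((1+\rho)g\big)-\rho\ln\rho\Big]. \tag{18}
$$

At $\rho=1$ this is the known power $\gamma\ln2g$, and $N(\rho)\to\kappa$ as $\rho\to0$. At fixed $t$ with $\alpha(t)<1-\kappa$, Eq. (12) becomes

$$
D\simeq g^{\alpha(t)-\ell(S)}\,\Gamma(q)\,(\nu\ln S)^{-q}\ \propto\ S^{-\kappa}(\ln S)^{-q}. \tag{19}
$$

For $1-\kappa<\alpha(t)<1$ one has instead the Regge behavior $D\simeq R_0$ (Appendix B). The effective trajectory of $sD$ is thus

$$
\alpha_{\rm eff}(t)=\max\left\{\alpha(t),\ 1-\tfrac\gamma2\ln g\right\}. \tag{20}
$$

It saturates although $\alpha(t)\to-\infty$, as do the trajectories of constituent models [13]. The reason is that (7) is a superposition of the powers $S^{\nu\ln(x/g)-j/2}$, that is, a fixed cut in angular momentum. This complements Ref. [14], where only poles were found for trajectories growing at least as $\ln^{1+\epsilon}s$.

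**Other trajectories.** Theorems 1(a), 2(a) and 3 use only two properties of $a(z)$. It is analytic off the negative axis and continuous up to it from either side, and it has the form (3) with $\eta$ analytic at zero and $\eta(0)=0$. They therefore also cover sums of logarithms with several thresholds. Within this class the logarithmic series depends only on the asymptote $\ell$, which makes precise the universality suggested in Ref. [6].

## Appendix A: Summation of the regions

We first prove Theorem 1(a). In this Appendix, constants $C$ may depend on $S$ and $T$, but not on the summation indices.

Choose $0<\omega\le1/2$ so small that, for $|\xi|,|w|\le\omega$, the function $\eta(w(1-\xi)^{-1/2})$ is analytic and

$$
\gamma|\ln(1-\xi)|+|\eta(w(1-\xi)^{-1/2})|\le\varepsilon/2. \tag{A.1}
$$

Put $r=\omega/2$. Take $z_0\ge4\omega^{-3}$ so large that (3) holds, with $\mathrm{Re}\,a>0$ and $\mathrm{Re}\,\ell>0$, for $|z|\ge rz_0$. We split (1) at $y=r$ and $y=1-r$.

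**The two expansions.** The integrand of (1) is $\Psi(y,y)$, where

$$
\Psi(\xi,y)=\left(\frac{1-\xi}g\right)^{a(Sy)}\left(\frac yg\right)^{a(T(1-\xi))}.
$$

For complex $\xi$ we define $a(T(1-\xi))$ through (3), with $\ln(T(1-\xi))=\ln T+\ln(1-\xi)$. Expanding in $\xi$ and then setting $\xi=y$ gives the terms

$$
U_n(y)=y^n\,(y/g)^{a(T)}\,g^{-a(Sy)}\,\Pi_n\big(a(Sy),\ln(y/g)\big).
$$

On $0<y\le r$, Cauchy's inequality on $|\xi|=\omega$ gives $|U_n|\le C2^{-n}y^{\mathrm{Re}\,a(T)-\varepsilon}$. So $\sum U_n$ can be integrated term by term there.

On $r\le y\le1-r$ the integrand is instead the uniformly convergent sum of

$$
V_{jk}(y)=\mathcal Nx^Py^Qe^{\gamma\ln x\ln y}\,c_j\!\left(\ln\frac xg\right)c_k\!\left(\ln\frac yg\right)(Sy)^{-j/2}(Tx)^{-k/2}.
$$

By (5) and (6), $\mathrm{fp}\int_0^1V_{jk}\,dy=H_{jk}$.

Also $\mathrm{fp}\int_0^\infty U_n\,dy=R_n(S,T)$. To see this, put $z=Sy$ and rotate the ray to the positive axis. The rotation is allowed because the integrand is analytic in the cut plane, and its primitive has one convergent large-$z$ expansion, with the same constant term in all directions.

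**The overlap.** For $y\ge r$,

$$
\Psi(\xi,y)=\mathcal Ny^Q\,\Omega\big(\xi,(Sy)^{-1/2},T^{-1/2};\ln y\big),
$$

$$
\Omega(\xi,v,w;Y)=(1-\xi)^P\left(\frac{1-\xi}g\right)^{\eta(v)}\exp\Big\{\gamma Y\ln(1-\xi)+(Y-\ln g)\,\eta\big(w(1-\xi)^{-1/2}\big)\Big\}.
$$

The coefficient $\Omega_{njk}(Y)$ of $\xi^nv^jw^k$ is a polynomial. By (A.1) and Cauchy's inequality,

$$
|\Omega_{njk}(Y)|\le C\,\omega^{-n-j-k}e^{\varepsilon|Y|/2}\qquad\text{for all complex }Y. \tag{A.2}
$$

Put $W_{njk}=\mathcal Ny^{Q+n}(Sy)^{-j/2}T^{-k/2}\Omega_{njk}(\ln y)$. Then

$$
\sum_nW_{njk}=V_{jk}\quad(y\le r),\qquad\qquad\sum_{j,k}W_{njk}=U_n\quad(y\ge r). \tag{A.3}
$$

Let $\sigma=Q+1+n-j/2$, so that $|\sigma|\ge\varepsilon$. The finite part uses the primitive of $W_{njk}$ that has the form $y^\sigma$ times a polynomial in $\ln y$. Its value at $y=r$ is

$$
J_{njk}=\frac{\mathcal N}{S^{j/2}T^{k/2}}\,\frac{r^\sigma}{\sigma}\int_0^\infty d\tau\,e^{-\tau}\,\Omega_{njk}\!\left(\ln r-\frac\tau\sigma\right). \tag{A.4}
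$$

By (A.2) the integrand in (A.4) decays at least as $e^{-\tau/2}$, and

$$
|J_{njk}|\le C\,2^{-n}\,(\omega^2r|S|)^{-j/2}\,(\omega^2|T|)^{-k/2}. \tag{A.5}
$$

Since $\omega^2rz_0\ge2$, the triple series $\sum J_{njk}$ converges absolutely.

We claim that (A.3) can be integrated term by term:

$$
\mathrm{fp}\!\int_0^rV_{jk}\,dy=\sum_nJ_{njk},\qquad \mathrm{fp}\!\int_r^\infty U_n\,dy=-\sum_{j,k}J_{njk}. \tag{A.6}
$$

In the first sum, all but finitely many terms have $\mathrm{Re}\,\sigma\ge\varepsilon$. These are ordinary integrals, and (A.2) gives dominated convergence.

In the second sum, the same argument applies to all but finitely many $j$, with $\mathrm{Re}\,\sigma\le-\varepsilon$. For each remaining $j$, the sum over $k$ is $y^{\sigma-1+\eta_T}$ times a polynomial in $\ln y$, where $\eta_T=\eta(T^{-1/2})$ and $|\eta_T|\le\varepsilon/2$. Formula (A.4), with $r$ replaced by $y$ and summed over $k$, is a primitive of the form $y^{\sigma+\eta_T}$ times a polynomial in $\ln y$. It is therefore the one used by the finite part. This proves (A.6).

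It follows that

$$
\int_0^r\Psi(y,y)\,dy=\sum_n\Big(R_n+\sum_{j,k}J_{njk}\Big)=\sum_nR_n(S,T)+\sum_{j,k}\mathrm{fp}\!\int_0^rV_{jk}\,dy,
$$

with absolutely convergent sums. The interval $y\ge1-r$ is treated by exchanging $(x,S)$ with $(y,T)$. Adding the three intervals gives (9).

**Part (b).** For $\mathrm{Re}\,z\ge0$, Eq. (2) gives $|za'(z)|\le\nu|z|/|1+z|\le\nu$. Hence, for every $T\ge0$,

$$
|d(\xi)|\le-\nu\ln(1-|\xi|),\qquad|\xi|<1. \tag{A.7}
$$

Repeat the argument on $(0,r]$ without the variable $w$. Replace $Q$ by $a(T)-\kappa$, $\mathcal N$ by $g^{-\ell(S)-a(T)}$, and $\Omega$ by

$$
(1-\xi)^{\ell(S)}\left(\frac{1-\xi}g\right)^{\eta(v)}\exp\big\{\nu Y\ln(1-\xi)+(Y-\ln g)\,d(\xi)\big\}.
$$

By (A.7), the bound (A.2) holds with the same $\omega$ for all $T$. On $[r,1]$ the series in $j$ can be integrated directly, because $|c_j(\ln(x/g))|\le\omega^{-j}(g/x)^{\varepsilon/2}$ and $\mathrm{Re}\,\ell(Sy)>0$. This gives (10).

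**Values near $\frac12\mathbb Z$.** Suppose that $Q$, or $a(T)-\kappa$ in part (b), is within $\varepsilon$ of $\frac12\mathbb Z$. Insert $y^\zeta$ in (1). The integral is analytic for $|\zeta|\le2\varepsilon$. On the circle $|\zeta|=2\varepsilon$ the shifted exponent is at distance at least $\varepsilon$ from $\frac12\mathbb Z$, so the proof applies uniformly there. By the mean value theorem for analytic functions, $D$ is the sum of the resulting terms, each averaged over the circle. A factor $x^{\zeta'}$ deals with $P$ in the same way. ∎

## Appendix B: Estimates of the remainders

Here $L=\ln|S|$, $\Psi$ denotes the integrand of (1), and constants are independent of $S$ and $T$. Fix $z_1\ge1$ such that (3) holds for $|z|\ge z_1$, and $\eta$ is analytic with $|\eta|\le1/2$ for $|w|\le2z_1^{-1/2}$.

**Proof of Theorem 2(a).** Let $B_0=B(\mathrm{Re}\,P+1,\mathrm{Re}\,Q+1)$. Both arguments are of order $L$. The weight $x^{\mathrm{Re}\,P}y^{\mathrm{Re}\,Q}/B_0$ therefore concentrates at a point that stays in a compact subset of $(0,1)$. The remaining factor in (5) is bounded, has modulus at least one, and has bounded derivative on compact subsets. Thus, for large $L$,

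$$
|H_{00}|\ge\tfrac12|\mathcal N|B_0\ge e^{-CL}.
$$

Where $|S|y\ge z_1$ and $|T|x\ge z_1$, apply Cauchy's estimate to the Taylor remainder of $(x/g)^{\eta(v)}(y/g)^{\eta(w)}$. It gives

$$
\Big|\Psi-\sum_{j+k<K}V_{jk}\Big|\le C\,m^{-K/2}\,|\mathcal N|\,x^{\mathrm{Re}\,P}y^{\mathrm{Re}\,Q}(xy)^{-(K+1)/2}.
$$

The integral of the right side is $O(m^{-K/2}|\mathcal N|B_0)$.

Where $y<z_1/|S|$, both $\Psi$ and the retained $V_{jk}$ are bounded by $e^{CL}y^{\nu\ln|T|-C}$. This region contributes at most $\exp(-\nu\ln|S|\ln|T|+CL)$, which is negligible. The region $x<z_1/|T|$ is similar. This proves (11). ∎

**Proof of Theorem 2(b).** The integrand of $H_0$ is

$$
\Psi_0=g^{\alpha(t)-\ell(S)}\,x^{p-1}y^{q-1}\chi(y).
$$

Since $\nu\ln x\le d(y)\le0$, we have $1\le\chi\le e^\nu x^{-\kappa}$. Write $p_1=\mathrm{Re}\,p$ and $y_*=q/(p_1+q)$. Then $\varepsilon\le q\le p_1+C$, and $y_*\le2/3$ for large $L$.

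We first compare $D$ with $H_0$. The ratio $\Psi/\Psi_0$ is $(x/g)^{a(Sy)-\ell(Sy)}$. For $|S|y\ge z_1$ it equals $1+O(x^{-1}|Sy|^{-1/2})$. For $|S|y<z_1$ it is bounded, because $\mathrm{Re}(a-\ell)$ is bounded below. So everywhere

$$
|\Psi-\Psi_0|\le C|\Psi_0|\,x^{-1}|Sy|^{-\varepsilon/2}.
$$

Moreover $B(p_1-\kappa-1,q-\varepsilon/2)\le CL^{\varepsilon/2}B(p_1,q)$. Hence

$$
|D-H_0|\le C\,(L/|S|)^{\varepsilon/2}\,\big|g^{\alpha(t)-\ell(S)}\big|\,B(p_1,q). \tag{B.1}
$$

Next, $H_0=g^{\alpha(t)-\ell(S)}B(p_1,q)\langle f\rangle$, where $f=x^{i\,\mathrm{Im}\,p}\chi$. The average is taken with the normalized weight $x^{p_1-1}y^{q-1}$, under which $y$ has mean $y_*$.

On $0<y\le3/4$, Eq. (A.7) and Cauchy's inequality give $d=O(y)$ and $d',d''=O(1)$, uniformly in $T$. Hence $|f'|,|f''|\le C/y$ there. Integrate twice and use $y\ln(y/y_*)-y+y_*\le(y-y_*)^2/y_*$ to obtain

$$
|f(y)-f(y_*)-f'(y_*)(y-y_*)|\le C\,x^{-\kappa}\,\frac{(y-y_*)^2}{y_*}. \tag{B.2}
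$$

This also holds for $y>3/4$, where $y-y_*\ge1/12$ and $|f|\le Cx^{-\kappa}$.

The factor $x^{-\kappa}$ replaces $p_1$ by $p_1-\kappa$ in the weight. This changes the normalization by a bounded factor and the mean by $O(y_*/p_1)$, and the new variance is $O(y_*/p_1)$. Averaging (B.2) thus gives $\langle f\rangle=f(y_*)+O(1/L)$, with $|f(y_*)|\ge1$.

The same argument with $\chi$ replaced by 1 gives

$$
B(p,q)=B(p_1,q)\big[(1-y_*)^{i\,\mathrm{Im}\,p}+O(1/L)\big].
$$

Together with (B.1), these estimates prove (12). ∎

Finally, at fixed $t\le0$ one has $|\Psi|\le Cy^{-\alpha(t)}(1+|S|y)^{-\kappa}$. For $1-\kappa<\alpha(t)<1$, dominated convergence in the variable $|S|y$ gives $D\simeq R_0$, as used in (20).

## Appendix C: Coefficients of the logarithmic series

In (5) substitute $x=e^\phi/(2\cosh\phi)$ and put $\tau=2\ln\cosh\phi$. Then

$$
\ln x=\phi-\ln2-\frac\tau2,\qquad\ln y=-\phi-\ln2-\frac\tau2,\qquad dx=\tfrac12e^{-\tau}d\phi .
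$$

In particular $\ln x\ln y=(\ln2+\tau/2)^2-\phi^2$, so

$$
F=2^{-P-Q-1+\gamma\ln2}\int_{-\infty}^\infty d\phi\;e^{-(\lambda+\mu)\tau+\Delta\phi+\gamma(\tau^2/4-\phi^2)}.
$$

Combining $\phi$ with $-\phi$ and using $d\tau=2\sqrt{1-e^{-\tau}}\,d\phi$ gives (15).

The function $(\mathrm{arccosh}\,Z)^2$ is analytic off $(-\infty,-1]$, so $G$ is analytic for $|\mathrm{Im}\,\tau|<2\pi$. For large $\mathrm{Re}\,\tau$ we have $\phi=\tau/2+\ln2+O(e^{-\tau})$. The integrand of (15) then behaves as a combination of $e^{-(P+1)\tau}$ and $e^{-(Q+1)\tau}$.

Watson's lemma [15] now allows termwise integration of the Taylor series of $G$, and (15) is the Borel sum of the resulting series. By (11) with $K=1$, the same series is asymptotic to $D$. This proves (14).

From $\phi^2=\tau+\tau^2/6+\tau^3/90+\dots$ we find $\ln G=\sum k_n\tau^n$, with

$$
k_1=\frac{\Delta^2}2+\frac14-\gamma-\mu,\qquad k_2=\frac{\Delta^2-\Delta^4+\gamma}{12}-\frac1{48},\qquad k_3=\frac{\Delta^2}{180}-\frac{\Delta^4}{36}+\frac{\Delta^6}{45}-\frac\gamma{90}.
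$$

Therefore

$$
h_1=k_1,\qquad h_2=3\left(k_2+\frac{k_1^2}2\right),\qquad h_3=15\left(k_3+k_1k_2+\frac{k_1^3}6\right).
$$

The first two are Eqs. (B.8) and (B.9) of Ref. [6].

**Large orders.** In the disc $|\tau|<4\pi$, cut to the right of $\tau_\pm=\pm2\pi i$, the function $G$ is analytic. Near $\tau_\pm$ write $\phi=\pm i\pi+\psi$. Then $\cosh\psi=e^{(\tau-\tau_\pm)/2}$, so $\psi^2$ is analytic with a simple zero. Continuing along the imaginary axis,

$$
\sqrt{\frac\tau{1-e^{-\tau}}}=e^{\tau/4}\sqrt{\frac{\tau/2}{\sinh(\tau/2)}}\simeq\pm i\left(1-\frac\tau{\tau_\pm}\right)^{-1/2}.
$$

The part of $\cosh(\Delta\phi)e^{-\gamma\phi^2}$ that is odd in $\psi$ thus contributes an analytic term to $G$. The even part is

$$
e^{\gamma(\pi^2-\psi^2)}\big[\cos\pi\Delta\,\cosh\Delta\psi\,\cos2\pi\gamma\psi+\sin\pi\Delta\,\sinh\Delta\psi\,\sin2\pi\gamma\psi\big]. \tag{C.1}
$$

Consequently $G=(1-\tau/\tau_\pm)^{-1/2}E_\pm(\tau)$ plus an analytic function, where $E_\pm$ is analytic near $\tau_\pm$ and

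$$
E_\pm(\tau_\pm)=\pm i\,e^{\mp2\pi i\mu}\cos\pi\Delta. \tag{C.2}
$$

For singularities of this form, Darboux's theorem [15] gives

$$
\frac{G^{(n)}(0)}{n!}=\frac1{\sqrt{\pi n}}\sum_\pm E_\pm(\tau_\pm)\,\tau_\pm^{-n}+O\!\left(n^{-3/2}(2\pi)^{-n}\right).
$$

Multiplying by $(2n-1)!!=2^n\Gamma(n+\frac12)/\sqrt\pi$ yields (16).

Expression (C.1) never vanishes identically: if $\cos\pi\Delta=0$, its second term survives. The Taylor series of $G$ therefore has radius exactly $2\pi$. Hence $\limsup|h_n/n!|^{1/n}=1/\pi$, and (14) diverges.

The Borel transform for $A$ is a linear combination of the functions $G$ for $D(s,t)$ and $D(u,t)$, with nonzero coefficients. For $D(u,t)$ both $\mu$ and $\Delta$ are real, so the two numbers (C.2) have equal moduli. For $D(s,t)$ we have $\mathrm{Im}\,\Delta=-\pi\gamma/2$ and $\mathrm{Im}\,\mu=-\pi\gamma/4$, so they are nonzero and have different moduli. The singularities cannot cancel at both $\tau_+$ and $\tau_-$, and the series for $A$ diverges. ∎

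## References

[1] S. J. Brodsky and G. R. Farrar, Phys. Rev. Lett. **31** (1973) 1153; V. A. Matveev, R. M. Muradyan and A. N. Tavkhelidze, Lett. Nuovo Cim. **7** (1973) 719.

[2] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22** (1980) 2157.

[3] P. V. Landshoff, Phys. Rev. D **10** (1974) 1024; A. H. Mueller, Phys. Rep. **73** (1981) 237.

[4] S. Bocchia and A. Vichi, arXiv:2606.14676.

[5] A. I. Bugrij, G. Cohen-Tannoudji, L. L. Jenkovszky and N. A. Kobylinsky, Fortsch. Phys. **21** (1973) 427.

[6] R. Fiore, L. L. Jenkovszky, V. K. Magas and F. Paccanoni, Phys. Rev. D **60** (1999) 116003, hep-ph/9904202.

[7] D. D. Coon, J. F. Gunion, J. Tran Thanh Van and R. Blankenbecler, Phys. Rev. D **18** (1978) 1451.

[8] M. G. Schmidt, Phys. Lett. B **43** (1973) 417; L. L. Jenkovszky and Z. E. Chikovani, Yad. Fiz. **30** (1979) 531; A. I. Bugrij, Z. E. Chikovani and L. L. Jenkovszky, Z. Phys. C **4** (1980) 45.

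[9] V. K. Magas, hep-ph/0411335.

[10] I. Ridkokasha, Mod. Phys. Lett. A **36** (2021) 2150031, arXiv:2008.11418.

[11] X. Kervyn and S. Stieberger, arXiv:2604.07444.

[12] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522** (1998) 321; B. Jantzen, JHEP **12** (2011) 076, arXiv:1111.2589.

[13] R. Blankenbecler, S. J. Brodsky, J. F. Gunion and R. Savit, Phys. Rev. D **8** (1973) 4117.

[14] L. L. Jenkovszky (Enkovskii), Theor. Math. Phys. **20** (1974) 862.

[15] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, New York, 1974.
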